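\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{font=\normalfont,label=\upshape{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
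\newcommand{\sO}{\mathcal{O}}
\newcommand{\stH}{\mathscr{H}}
\newcommand{\stT}{\mathscr{T}}
\newcommand{\stU}{\mathscr{U}}
\newcommand{\stV}{\mathscr{V}}
\newcommand{\stW}{\mathscr{W}}
\newcommand{\stX}{\mathscr{X}}
\newcommand{\stY}{\mathscr{Y}}
\newcommand{\stZ}{\mathscr{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Lim}[1]{\ensuremath{(\mathrm{L}_{#1})}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{A short proof of Artin algebraization for pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B12, 14D23, 13B40}
\keywords{Artin algebraization, Artin approximation, formal versality,
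linearly fundamental stacks}

\begin{abstract}
We give a short proof of the theorem of Alper, Hall, Halpern-Leistner and Rydh
on Artin algebraization along closed subschemes and closed substacks. The
Conrad--de Jong comparison of associated graded rings is replaced by
Nakayama's lemma for an ideal in a smooth ambient space.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the extension of Artin's algebraization theorem
from complete local rings to complete pairs, due to Alper, Hall,
Halpern-Leistner and Rydh \cite[Thm.~1.1]{AHHR}. We deduce it directly from
Artin approximation, the ordinary Artin--Rees lemma and Nakayama's lemma.

\begin{theorem}[Artin algebraization for pairs]\label{T:affine}
Let $\stX$ be a category fibered in groupoids that is locally of finite
presentation over an excellent affine scheme $S$. Suppose that the noetherian
affine $S$-scheme $Z$ is complete along a closed subscheme $Z_0$ of finite
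type over $S$, and that $\eta\colon Z\to\stX$ is an $S$-morphism which is
formally versal at $Z_0$. Then one can find
\begin{enumerate}
\item an affine $S$-scheme $W$ of finite type, with a closed subscheme $W_0$
  and an $S$-morphism $\xi\colon W\to\stX$;
\item an $S$-morphism $\varphi\colon(Z,Z_0)\to(W,W_0)$ that induces
  isomorphisms $Z_n\to W_n$ of all infinitesimal neighborhoods, and hence an
  isomorphism $Z\to\widehat{W}$; and
\item compatible isomorphisms $\xi\varphi|_{Z_n}\simeq\eta|_{Z_n}$ for
  $n\geq0$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{AHHR} allows $Z$ to be a linearly fundamental stack.
We prove that version in full (Theorem~\ref{T:main}), and a single argument
handles both.

When $Z_0$ is a point, Theorem~\ref{T:affine} is due to Artin
\cite[Thm.~1.6]{Artin} for $S$ of finite type over a field or an excellent
Dedekind domain, and to Conrad and de Jong \cite{CdJ} for excellent $S$. The
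proofs in \cite[07XB]{Stacks}, \cite{AlperNotes}, \cite[App.~A]{Luna} and
\cite{AHHR} all follow \cite{CdJ}. One approximates the equations of $Z$ and
their relations to obtain $W$, and versality provides closed immersions
$W_n\inj Z_n$. The work lies in showing that these are isomorphisms. For this
one proves a perturbation theorem for exact complexes (\cite[\S3]{CdJ},
\cite[Thm.~A.16]{Luna}), deduces that $W$ and $Z$ have isomorphic associated
graded rings, and concludes by counting lengths or, for pairs, by a theorem of
Vasconcelos.

\subsection*{The method}
Here is our argument in the affine case. Write $Z=\Spec\hP/K$, where $\hP$ is
the completion of a \emph{polynomial} ring $P$ along the ideal $I$ of $Z_0$.
Choose $N\geq1$ with
\begin{equation}\label{E:intro}
K\cap I^{N+1}\hP\subseteq IK.
\end{equation}
This says that the kernel of $K/I^{N+1}K\to P/I^{N+1}$ lies in $IK/I^{N+1}K$,
which can be seen modulo $I^{N+1}$. Approximate the module $K$, its map to
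$\hP$, and $\eta$ to order $N$. The ideal $K'$ of the resulting scheme $W$ then
also satisfies \eqref{E:intro}. Versality extends $W_N=Z_N$ to closed
immersions $W_n\inj Z_n$. Now lift the coordinates of $W_n$ to $Z_n$ and work
in $P/I^{n+1}$. In these new coordinates $Z_n$ is cut out by an ideal
$L\subseteq K'$ that agrees with $K'$ modulo $I^{N+1}$. Thus
\[
K'=L+(K'\cap I^{N+1})\subseteq L+IK',
\]
so $K'=L$ and $W_n=Z_n$. For stacks, affine space is replaced by a vector
bundle over $B\GL_r$.

\subsection*{Relation to earlier proofs}
The perturbation theorem, the associated graded rings and the theorem of
Vasconcelos all disappear. Since the comparison takes place at finite order,
we also do not need the results of \cite{AHR} that are used in \cite{AHHR} to
construct the coherent completion of the approximating stack and to pass from
stacks to affine schemes. No lemma of \cite{AHHR} is used. The proof of
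Theorem~\ref{T:affine} has one deep input, Artin approximation for pairs, and
this cannot be avoided: it is a formal consequence of the theorem
(Proposition~\ref{P:converse}). For stacks we also quote finite generation and
Tannaka duality, as does \cite{AHHR}.

Several ideas are borrowed. Approximating relations along with equations is the
idea of \cite{CdJ}, and the persistence of \eqref{E:intro} is the lowest-order
case of a statement proved there. The use of versality goes back to
\cite{Artin}, and the construction of the $2$-isomorphism in
Theorem~\ref{T:main}\ref{TI:commute} is that of \cite{AHHR}. Over a local ring,
\eqref{E:intro} is familiar from obstruction theory, for instance from Mori's
estimate for the dimension of a space of morphisms \cite{Mori}. Our key step,
Proposition~\ref{P:maximal}, is akin to the principle that a map which is
bijective on tangent spaces and injective on obstructions is an isomorphism;
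see \cite{FM}. Our contribution is the observation that this is all that
algebraization requires.

\section{Artin algebraization}

This section contains the proof of the theorem for stacks, with
Theorem~\ref{T:affine} obtained along the way. We use the terminology of
\cite{AHHR}.

\begin{definition}
A \emph{pair} $(\stT,\stT_0)$ is an algebraic stack with a closed substack. If
$\sI$ is the ideal of $\stT_0$, then $\stT_n$ denotes the zero locus of
$\sI^{n+1}$. A \emph{morphism of pairs}
$f\colon(\stU,\stU_0)\to(\stT,\stT_0)$ is a morphism whose restriction to
$\stU_0$ factors through $\stT_0$; it induces $f_n\colon\stU_n\to\stT_n$. The
pair $(\stT,\stT_0)$ is \emph{complete} if $\stT$ is noetherian, its diagonal
is affine, and $\Coh(\stT)\to\varprojlim_n\Coh(\stT_n)$ is an equivalence.

A stack is \emph{fundamental} if it is affine over $B\GL_{r,\ZZ}$ for some
$r\geq0$. It is \emph{linearly fundamental} if in addition it is
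cohomologically affine, that is, $\Gamma$ is exact on quasi-coherent sheaves.
These properties pass to closed substacks.
\end{definition}

\begin{definition}
Let $(\stZ,\stZ_0)$ be a pair. A morphism $\eta\colon\stZ\to\stX$ is
\emph{formally versal at $\stZ_0$} if it has the following property. Suppose
given nilpotent closed immersions $\stZ_0\inj\stT'\inj\stT''$, a morphism
$a\colon\stT'\to\stZ$ extending the inclusion of $\stZ_0$, a morphism
$b\colon\stT''\to\stX$, and a $2$-isomorphism $\eta a\simeq b|_{\stT'}$. Then
$a$ and the $2$-isomorphism extend to $\stT''$.
\end{definition}

The following is \cite[Thm.~2.3]{AHHR}.

\begin{theorem}[Algebraization of linearly fundamental pairs]\label{T:main}
Let $S=\Spec A$ be excellent. Let $(\stZ,\stZ_0)$ be a complete pair over $S$,
with $\stZ$ linearly fundamental and $\stZ_0$ of finite type over $S$. Suppose
that $\stX$ is an algebraic stack with quasi-separated diagonal that is locally
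of finite type over $S$, and that $\eta\colon\stZ\to\stX$ is an $S$-morphism
which is formally versal at $\stZ_0$. Then one can find
\begin{enumerate}
\item\label{TI:pair} a pair $(\stW,\stW_0)$ of finite type over $S$, with
  $\stW$ fundamental and $\stW_0$ linearly fundamental;
\item\label{TI:phi} an $S$-morphism
  $\varphi\colon(\stZ,\stZ_0)\to(\stW,\stW_0)$ such that every $\varphi_n$ is
  an isomorphism; and
\item\label{TI:commute} an $S$-morphism $\xi\colon\stW\to\stX$ with a
  $2$-isomorphism $\xi\varphi\simeq\eta$.
\end{enumerate}
Furthermore, $\varphi$ identifies $\stZ$ with the coherent completion
$\widehat{\stW}$, and $\xi$ is smooth on an open substack containing $\stW_0$.
\end{theorem}

Most of the proof makes no use of the algebraicity of $\stX$. Put
$G=\GL_{r,\ZZ}$ and consider the following condition on a category $\stX$
fibered in groupoids over $S$.
\begin{itemize}
\item[\Lim{r}] If $C=\varinjlim C_\lambda$ is a filtered colimit of
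  $A$-algebras with $G$-action, then every $S$-morphism $[\Spec C/G]\to\stX$
  factors, up to $2$-isomorphism, through some $[\Spec C_\lambda/G]$.
\end{itemize}

\begin{proposition}\label{P:formal}
Let $S$ and $(\stZ,\stZ_0)$ be as in Theorem~\ref{T:main}, and fix an affine
morphism $\stZ\to BG$. Let $\stX$ be a category fibered in groupoids over $S$
that satisfies \Lim{r}, and let $\eta\colon\stZ\to\stX$ be an $S$-morphism,
formally versal at $\stZ_0$. Then there are a pair $(\stW,\stW_0)$, of finite
type over $S$ and affine over $BG$, and $S$-morphisms
$\varphi\colon(\stZ,\stZ_0)\to(\stW,\stW_0)$ and $\xi\colon\stW\to\stX$, such
that every $\varphi_n$ is an isomorphism and there are compatible
$2$-isomorphisms $\xi\varphi|_{\stZ_n}\simeq\eta|_{\stZ_n}$.
\end{proposition}

\begin{remark}\label{R:limit}
If $\stX$ is locally of finite presentation, then \Lim{0} holds by definition.
If $\stX$ is also a stack, then \Lim{r} holds for all $r$. Indeed, a morphism
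$[\Spec C/G]\to\stX$ then amounts to an object over $\Spec C$ and an isomorphism
over $G\times\Spec C$, subject to an identity over $G\times G\times\Spec C$, and
all three descend to some $C_\lambda$. Proposition~\ref{P:formal} also gives the
variant \cite[Rem.~2.4]{AHHR}, where $\stX$ need not be a stack and $\stZ$ need
not be a scheme. In that generality, finite presentation has to be understood
as including limits of stacks, as in \Lim{r}; see Example~\ref{E:limit}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:affine}]
Take $r=0$ in Proposition~\ref{P:formal}. Then $BG=\Spec\ZZ$, so $\stW$ is an
affine scheme.
\end{proof}

\subsection{Complete pairs}
We quote the following three results.
\begin{enumerate}[label=\upshape{(\Alph*)}]
\item\label{Q:approx} \emph{Artin approximation.} Let $P$ be an excellent ring
  and $\hP$ its completion along an ideal $I$. Let $Q$ be a finitely generated
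  $P$-algebra, $s\colon Q\to\hP$ a $P$-algebra map, and $N\geq0$. Then there
  are an \'etale $P$-algebra $P'$ with $P'/IP'=P/I$ and a $P$-algebra map
  $Q\to P'$ that agrees with $s$ modulo $I^{N+1}$. (The map $P\to\hP$ is
  regular, so $s$ factors through a smooth $P$-algebra by Popescu's theorem,
  and a point of a smooth algebra over $P/I^{N+1}$ lifts to such a $P'$
  \cite[0AH2, 07GC, 07M7]{Stacks}.)
\item\label{Q:finite} \emph{Finite generation.} Let $\stT$ be a noetherian
  linearly fundamental stack and $R=\Gamma(\stT,\sO)$. Then $R$ is noetherian
  \cite[Thm.~4.16]{Good} and $\stT\to\Spec R$ is of finite type
  \cite[Thm.~A.1]{Luna}. If $\stT$ is of finite type over an excellent ring,
  then so is $R$ \cite[Thm.~4.16]{Good}.
\item\label{Q:tannaka} \emph{Tannaka duality.} If $(\stZ,\stZ_0)$ is a complete
  pair and $\stT$ is a noetherian algebraic stack with quasi-affine diagonal,
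  then $\Hom(\stZ,\stT)\to\varprojlim_n\Hom(\stZ_n,\stT)$ is an equivalence
  \cite[Thm.~8.4]{Tannaka}.
\end{enumerate}
For Theorem~\ref{T:affine}, we apply \ref{Q:finite} and \ref{Q:tannaka} only to
affine schemes, where they are obvious.

A \emph{coherent completion} of a noetherian fundamental pair $(\stW,\stW_0)$
is a complete pair with a morphism to $(\stW,\stW_0)$ that is an isomorphism on
all infinitesimal neighborhoods. By \ref{Q:tannaka}, any two are isomorphic
over $\stW$.

Our ambient spaces will be the stacks
\begin{equation}\label{E:ambient}
\stY=[\Spec(P\otimes_\ZZ\Sym V)/G],\qquad P=A[x_1,\dots,x_m],
\end{equation}
where $V$ is a representation of $G$ that is finite free over $\ZZ$, and $G$
acts trivially on $P$. An $S$-morphism $\stT\to\stY$ is a vector bundle $\sE$ of
rank $r$ on $\stT$ together with a global section of
$\sO^m\oplus V_\sE^\vee$, where $V_\sE$ is the vector bundle associated with
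$V$ and $\sE$. We call $\sE$ the \emph{tautological bundle}. For a $P$-algebra
$Q$ we write $\stY\otimes Q=\stY\times_{\Spec P}\Spec Q$.

\begin{lemma}\label{L:embedding}
In the situation of Proposition~\ref{P:formal}, there are a stack $\stY$ as in
\eqref{E:ambient}, an ideal $I\subseteq P$ with completion $\hP$, and a closed
immersion $\stZ\inj\stY\otimes\hP$ over $S$ such that $I\sO_{\stZ_0}=0$.
\end{lemma}
\begin{proof}
Write $\stZ=[\Spec C/G]$ and $R=C^G$, and let $\fa$ be the kernel of the
surjection $R\to\Gamma(\stZ_0,\sO)$. By \ref{Q:finite}, the ideal $\fa$, the
$A$-algebra $R/\fa$ and the $R$-algebra $C$ are finitely generated. Choose
$P\to R$ sending the variables to generators of $\fa$ and to lifts of
generators of $R/\fa$. If $I$ is the preimage of $\fa$, then $IR=\fa$ and
$P/I=R/IR$.

By completeness $R=\varprojlim_n\Gamma(\stZ_n,\sO)$, and $I^{n+1}$ kills the
$n$th term. So $R$ is an $I$-adically separated $\hP$-algebra, and $\hP\to R$
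is surjective by the complete form of Nakayama's lemma
\cite[Thm.~8.4]{Matsumura}. Finally, any finite subset of a $G$-module lies in
the image of an equivariant map from a representation that is finite free over
$\ZZ$ \cite[\S\S1.5, 2.2]{Serre}. Applying this to generators of $C$ gives an
equivariant surjection $\hP\otimes_\ZZ\Sym V\to C$.
\end{proof}

\subsection{Preliminary results on thickenings}
The goal here is an isomorphism criterion that involves only a fixed finite
order (Proposition~\ref{P:maximal}). The first lemma is standard.

\begin{lemma}\label{L:closed}
Let $f\colon(\stU,\stU_0)\to(\stT,\stT_0)$ be a morphism of noetherian pairs
whose ideals are nilpotent. If $f_0$ is an isomorphism and $f_1$ is a closed
immersion, then $f$ is a closed immersion and $f^{-1}(\stT_n)=\stU_n$ for all
$n$.
\end{lemma}
\begin{proof}
Working smooth-locally on $\stT$, we may assume that $\stT=\Spec B$. Then
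$\stU$ is a nilpotent thickening of an affine scheme. It has trivial
stabilizers, so it is an algebraic space, and hence an affine scheme $\Spec D$
\cite[III.3.6]{Knutson}. Let $\fb\subseteq B$ and $\fd\subseteq D$ be the two
ideals. Since $B/\fb=D/\fd$ and $B\to D/\fd^2$ is onto, we have
$\fd=\fb D+\fd^2$, so $\fd=\fb D$ by nilpotence. Thus $B\to D$ is onto modulo
the nilpotent ideal $\fb$, and is therefore onto.
\end{proof}

\begin{lemma}\label{L:truncation}
Let $(\stT,\stT_0)$ be a noetherian pair with ideal $\sI$, and let
$u\colon\sM\to\sO_\stT$ be a map of coherent sheaves with image $\sK$. If
\begin{equation}\label{E:kernel}
\ker(u|_{\stT_N})\subseteq\sI\cdot\sM|_{\stT_N},
\end{equation}
then
\begin{equation}\label{E:ideal}
\sK\cap\sI^{N+1}\subseteq\sI\sK.
\end{equation}
The converse holds when $u$ is injective.
\end{lemma}
\begin{proof}
Condition \eqref{E:kernel} says that $u^{-1}(\sI^{N+1})\subseteq\sI\sM$.
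Applying $u$ to both sides gives \eqref{E:ideal}, and this is reversible if $u$
is injective.
\end{proof}

\begin{proposition}\label{P:maximal}
Let $\stY$ be as in \eqref{E:ambient}, let $\stY_0$ be a closed substack, and
let $n\geq N\geq1$. Let $\stU$ be a closed substack of $\stY_n$ containing
$\stU_0:=\stY_0$, and suppose that the ideals
$\sK\subseteq\sI\subseteq\sO_{\stY_n}$ of $\stU$ and $\stY_0$ satisfy
\eqref{E:ideal}. Let $\psi\colon(\stU,\stU_0)\to(\stT,\stT_0)$ be a morphism of
noetherian pairs over $S$ such that
\begin{enumerate}
\item $\psi_N$ is an isomorphism;
\item $\stT=\stT_n$, and $\stT$ is cohomologically affine; and
\item the tautological bundle on $\stY_0\cong\stT_0$ extends to a vector bundle
  $\sF$ on $\stT$.
\end{enumerate}
Then $\psi$ is an isomorphism.
\end{proposition}
\begin{proof}
By Lemma~\ref{L:closed}, $\psi$ is a closed immersion, so $\stU$ is also
cohomologically affine. We first extend the inclusion $j\colon\stU\inj\stY$ to
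$\stT$. It is given by a bundle $\sE$ and a section $x$ of
$\sO^m\oplus V_\sE^\vee$. Since $\Gamma(\stU,-)$ is exact, the isomorphism
between $\psi^*\sF$ and $\sE$ over $\stU_0$ lifts to a map $\psi^*\sF\to\sE$,
which is an isomorphism because $\sI$ is nilpotent. Since $\Gamma(\stT,-)$ is
exact, $x$ then lifts to a section of $\sO^m\oplus V_\sF^\vee$. This defines
$g\colon\stT\to\stY$ with $g\psi\simeq j$.

Now $g$ carries $\stT_0$ isomorphically onto $\stY_0$, so it factors through
$\stY_n$, and $g_N\simeq j_N\psi_N^{-1}$ is a closed immersion. By
Lemma~\ref{L:closed}, $g$ is a closed immersion. We thus have closed substacks
$\stU\subseteq\stT\subseteq\stY_n$ with $\stU\cap\stY_N=\stT\cap\stY_N$. In
other words, the ideal $\sL$ of $\stT$ satisfies
$\sL\subseteq\sK\subseteq\sL+\sI^{N+1}$. Therefore
\[
\sK=\sL+(\sK\cap\sI^{N+1})\subseteq\sL+\sI\sK,
\]
and $\sK=\sL$ because $\sI$ is nilpotent.
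\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{T:main}}{the main theorem}}
We begin with the statement for fibered categories.

\begin{proof}[Proof of Proposition~\ref{P:formal}]\quad

\step{Step 1: Choice of the order.}
Take $\stZ\inj\stY\otimes\hP$ and $I$ from Lemma~\ref{L:embedding}. Then
$\stZ_0$ is a closed substack of $\stY\otimes P/I$, hence of $\stY$. Call it
$\stY_0$; its ideal contains $I$. Let $P'$ be either $\hP$ or an \'etale
$P$-algebra with $P'/IP'=P/I$. Then $P'/I^{n+1}P'=P/I^{n+1}$, so $\stY_0$ is
also a closed substack of $\stY\otimes P'$, with the same infinitesimal
neighborhoods $\stY_n$. In particular, $\stZ_n=\stZ\cap\stY_n$.

Let $\widehat{u}\colon\sK\inj\sO_{\stY\otimes\hP}$ be the ideal of $\stZ$. The
Artin--Rees lemma for the noetherian ring $\hP\otimes_\ZZ\Sym V$ gives $N\geq1$
such that \eqref{E:ideal} holds for the pair $(\stY\otimes\hP,\stY_0)$. By
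Lemma~\ref{L:truncation}, $\widehat{u}$ satisfies \eqref{E:kernel}.

\step{Step 2: Approximation.}
The ring $\hP$ is the filtered union of its finitely generated $P$-subalgebras
$Q$. As $\sK$ is finitely presented, for large $Q$ there is a map of coherent
sheaves $u\colon\sM\to\sO_{\stY\otimes Q}$ whose pull-back to $\stY\otimes\hP$
is isomorphic to $\widehat{u}\colon\sK\to\sO_{\stY\otimes\hP}$. Let
$\stV\subseteq\stY\otimes Q$ be the closed substack defined by the image of $u$,
so that $\stV\otimes_Q\hP=\stZ$. By \Lim{r}, after enlarging $Q$ we may assume
that $\eta$ factors as $\stZ\to\stV\to\stX$.

By \ref{Q:approx}, there are an \'etale $P$-algebra $P'$ with $P'/IP'=P/I$ and
a map $Q\to P'$ that agrees with $Q\subseteq\hP$ modulo $I^{N+1}$. Let $u'$ be
the pull-back of $u$ to $\stY\otimes P'$, and put
\[
\stW=\stV\otimes_QP'\subseteq\stY\otimes P',\qquad
\xi\colon\stW\to\stV\to\stX.
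\]
The stack $\stW$ is of finite type over $S$ and affine over $BG$. The two maps
$\stY_N\to\stY\otimes Q$, through $\stY\otimes\hP$ and through
$\stY\otimes P'$, coincide. This has two consequences.
\begin{enumerate}[label=\upshape{(\alph*)}]
\item\label{I:same} We have $\stW\cap\stY_N=\stZ\cap\stY_N$ as stacks over
  $\stV$. So $\stW$ contains $\stW_0:=\stY_0$, we have
  $\stW_n=\stW\cap\stY_n$ for all $n$, and $\stW_N=\stZ_N$ over $\stX$.
\item\label{I:ideal} We have $u'|_{\stY_N}\cong\widehat{u}|_{\stY_N}$. So
  $u'|_{\stY_n}$ satisfies \eqref{E:kernel} for all $n\geq N$. Its image is the
  ideal of $\stW_n$ in $\stY_n$, which therefore satisfies \eqref{E:ideal} by
  Lemma~\ref{L:truncation}.
\end{enumerate}

\step{Step 3: Versality.}
Start from the identification in \ref{I:same} and apply formal versality to
$\stZ_0\inj\stW_n\inj\stW_{n+1}$ for $n=N,N+1,\dots$ in turn. This yields
compatible morphisms $\stW_n\to\stZ$ over $\stX$, and hence over $S$. They send
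$\stW_0$ to $\stZ_0$, so they factor through morphisms
$\psi_n\colon\stW_n\to\stZ_n$. The stack $\stZ_n$ is cohomologically affine,
and the tautological bundle on $\stY_0$ extends to it because
$\stZ_n\subseteq\stY_n$. By \ref{I:same}, \ref{I:ideal} and
Proposition~\ref{P:maximal}, every $\psi_n$ is an isomorphism. By
\ref{Q:tannaka}, their inverses come from a morphism $\varphi\colon\stZ\to\stW$,
which has the required properties.
\end{proof}

It remains to use the algebraicity of $\stX$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Remark~\ref{R:limit}, Proposition~\ref{P:formal} applies. Since
$\stW_0\cong\stZ_0$, it gives \ref{TI:pair} and \ref{TI:phi}, and \ref{TI:phi}
says that $\stZ$ is the coherent completion of $\stW$.

For \ref{TI:commute}, the stack $\Isom(\xi\varphi,\eta)$ is representable,
quasi-separated and locally of finite type over $\stZ$, and it has compatible
sections over the $\stZ_n$. These all land in one quasi-compact open substack
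$\stH$. The diagonal of $\stH\to\stZ$ is a monomorphism of finite type, hence
quasi-affine, so $\stH$ is a noetherian stack with quasi-affine diagonal. By
\ref{Q:tannaka}, with targets $\stH$ and $\stZ$, the sections come from a
section over $\stZ$. This is a $2$-isomorphism $\xi\varphi\simeq\eta$.

Finally we check smoothness. Let $T\inj T'$ be a closed immersion of local
artinian schemes, let $a\colon T\to\stW$ have image in $|\stW_0|$, and let
$b\colon T'\to\stX$ extend $\xi a$. Then $a$ factors through
$\stW_n\cong\stZ_n$ for some $n$, and $T\to\stZ_n$ is affine. An affine
morphism and a nilpotent closed immersion have a pushout in algebraic stacks,
whose structure sheaf is the fiber product of the structure sheaves
\cite[Prop.~A.2]{Hall}. So $\stZ_n\amalg_TT'$ is a nilpotent thickening of
$\stZ_n$, and $\eta$ and $b$ define a morphism from it to $\stX$. Formal
versality lifts this morphism to $\stZ$. The composite $T'\to\stZ\to\stW$ then
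extends $a$ and lifts $b$.

Choose smooth presentations by schemes $X\to\stX$ and
$U\to\stW\times_\stX X$. The lifting property just proved passes to $U\to X$ at
the points over $\stW_0$. A morphism locally of finite type between locally
noetherian schemes is smooth at any point where it has this property
\cite[17.14.2]{EGA}. Hence the smooth locus of $\xi$, which is open, contains
$\stW_0$.
\end{proof}

\appendix
\section{Necessity of approximation and of the limit condition}

Nothing in this appendix is used above. We first show that any proof of
Theorem~\ref{T:affine} also proves the cases of \ref{Q:approx} that we quoted.
This is presumably known to experts.

\begin{proposition}\label{P:converse}
Let $A$ be a noetherian ring such that the statement of Theorem~\ref{T:affine}
holds over $\Spec A$. Then the statement \ref{Q:approx} holds for every
finitely generated $A$-algebra $P$.
\end{proposition}
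\begin{proof}
Replacing $I$ with $I^{N+1}$, we may assume that $N=0$. For each of finitely
many generators $y$ of $Q$, write $s(y)=p+\sum a_jc_j$ with $p\in P$,
$a_j\in I$ and $c_j\in\hP$, and adjoin to $Q$ new variables $t_j$ with the
relation $y=p+\sum a_jt_j$. The resulting algebra $Q'$ maps to $\hP$, and every
$P$-algebra map out of $Q'$ agrees with $s$ on $Q$ modulo $I$.

Let $\stX$ be the subfunctor of $\Spec P$ consisting of the maps $T\to\Spec P$
that lift to $\Spec Q'$ on every affine scheme over $T$. It is locally of
finite presentation and receives a map from $Z=\Spec\hP$. This map is formally
versal at $Z_0=\Spec P/I$, since $Z_0$ has the same infinitesimal neighborhoods
in $Z$ and in $\Spec P$. Theorem~\ref{T:affine} gives a finitely generated
$P$-algebra $P'$, a $P$-algebra map $Q'\to P'$ and an ideal $J\subseteq P'$
such that $P/I^n\to P'/J^n$ is bijective for all $n$. Thus $P\to P'$ is \'etale
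along $V(J)$ and $J=IP'+J^2$. After inverting an element of $1+J$, the algebra
$P'$ is \'etale and $J=IP'$.
\end{proof}

The next example shows that \Lim{r} cannot be replaced in
Proposition~\ref{P:formal} by a condition on limits of affine schemes alone.

\begin{example}[Failure without the limit condition]\label{E:limit}
Let $S=\Spec\CC[t]$. Let $\stX\subseteq B\Gm\times S$ be the full subcategory
of line bundles $L$ on $S$-schemes $T$ with the following property: for every
affine $T'\to T$ there is an $m$ such that $L|_{T'}$ is generated by $m$
sections and $(t-1)\cdots(t-m)$ is a unit on $T'$. Then $\stX$ commutes with
filtered colimits of rings. Let $\stZ=B\Gm\times\Spec\CC[[t]]$, with closed
fiber $\stZ_0$. The natural map $\eta\colon\stZ\to\stX$ is formally versal at
$\stZ_0$, as in the preceding proof.

Suppose that $\stW$, $\varphi$ and $\xi$ existed. Since $\stW$ satisfies
\Lim{1}, $\varphi$ factors through $B\Gm\times\Spec Q$ for a finitely generated
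$\CC[t]$-subalgebra $Q\subseteq\CC[[t]]$. The induced map to $\stX$ is given by
a line bundle of weight one, because $\Spec Q$ is connected. As $\Spec Q\to S$
is dominant, there is a $\CC$-point of $\Spec Q$ at which $t$ is a positive
integer $i$. Restricting to this point, we find that every line bundle on a
non-empty affine $\CC$-scheme is generated by fewer than $i$ sections. On an
affine variety this forces $c_1^i=0$ in singular cohomology. But the affine
variety of idempotent matrices of rank one and size $i+1$ is an affine-space
bundle over $\mathbb{P}^i$, and on it the pull-back of $\sO(1)$ has
$c_1^i\neq0$.
\end{example}

\begin{thebibliography}{AHHR24}

\bibitem[AHHR24]{AHHR}
J.~Alper, J.~Hall, D.~Halpern-Leistner and D.~Rydh, \emph{Artin algebraization
for pairs with applications to the local structure of stacks and Ferrand
pushouts}, Forum Math. Sigma \textbf{12} (2024). Numbering as in
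arXiv:2205.08623, May 2022.

\bibitem[AHR19]{AHR}
J.~Alper, J.~Hall and D.~Rydh, \emph{The \'etale local structure of algebraic
stacks}, arXiv:1912.06162.

\bibitem[AHR20]{Luna}
J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic
stacks}, Ann. of Math. (2) \textbf{191} (2020), 675--738.

\bibitem[Alp13]{Good}
J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier
\textbf{63} (2013), 2349--2402.

\bibitem[Alp15]{AlperNotes}
J.~Alper, \emph{Artin algebraization and quotient stacks}, arXiv:1510.07804.

\bibitem[Art69]{Artin}
M.~Artin, \emph{Algebraization of formal moduli. I}, Global Analysis (Papers in
Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 21--71.

\bibitem[CJ02]{CdJ}
B.~Conrad and A.~J. de Jong, \emph{Approximation of versal deformations},
J. Algebra \textbf{255} (2002), 489--515.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV,
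quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[FM98]{FM}
B.~Fantechi and M.~Manetti, \emph{Obstruction calculus for functors of Artin
rings, I}, J. Algebra \textbf{202} (1998), 541--576.

\bibitem[Hal17]{Hall}
J.~Hall, \emph{Openness of versality via coherent functors}, J. reine angew.
Math. \textbf{722} (2017), 137--182.

\bibitem[HR19]{Tannaka}
J.~Hall and D.~Rydh, \emph{Coherent Tannaka duality and algebraicity of
Hom-stacks}, Algebra Number Theory \textbf{13} (2019), 1633--1675.

\bibitem[Knu71]{Knutson}
D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. 203, Springer, 1971.

\bibitem[Mat86]{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem[Mor79]{Mori}
S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math.
(2) \textbf{110} (1979), 593--606.

\bibitem[Ser68]{Serre}
J.-P. Serre, \emph{Groupes de Grothendieck des sch\'emas en groupes r\'eductifs
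d\'eploy\'es}, Publ. Math. IH\'ES \textbf{34} (1968), 37--52.

\bibitem[SP]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
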